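\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{plain}
\newtheorem*{conjAB}{Conjecture}
\newtheorem*{introA}{Theorem~\ref{thm:range}}
\newtheorem*{introB}{Theorem~\ref{thm:robust}}
\newtheorem*{introC}{Theorem~\ref{thm:count}}
\newtheorem*{introD}{Theorem~\ref{thm:boundary}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\st}{\,\bigm|\,}

\title{Spread out triangles and regular mixed subdivisions}
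\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila and Billey conjectured that every spread out collection of $n$ unit simplices in $n\Delta_{d-1}$ is the collection of simplices of a regular fine mixed subdivision. We show that in the plane the conjecture holds if and only if $n\leq 5$, and that it fails for all $d\geq 3$ and $n\geq 6$. We furthermore show that it fails in the plane even if the triangles may be moved by a distance proportional to $n$, and we determine which collections of triangles on the boundary come from regular subdivisions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fine mixed subdivision of a dilated simplex contains as many unit simplices as the dilation factor. The problem of deciding where these simplices can lie was raised by Ardila and Billey~\cite{AB07} in their study of arrangements of flags. They found a necessary condition, that the simplices be \emph{spread out}, and proved that it is sufficient in the plane, where the subdivisions are lozenge tilings of a triangle with triangular holes. They conjectured that it is sufficient in every dimension and, more strongly, that the subdivision can always be chosen regular.

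The stronger conjecture is the subject of this paper. Unlike the weaker one, it is not settled in the plane by the results of~\cite{AB07}. Nonregular tilings have long been known, but they do not decide it: a given set of holes may admit many tilings, and the conjecture asks for only one of them to be regular.

Our main result is that the conjecture is false in the plane. We find the exact size at which it starts to fail, and show that the failure persists at the macroscopic scale. In the rest of this introduction, we state the results and discuss earlier work.

\subsection{Fine mixed subdivisions and spread out simplices}\label{sec:intro-def}
Let $n\geq1$ and $d\geq 2$. Put $[n]=\{1,\dots,n\}$ and denote by $e_1,\dots,e_d$ the standard basis of $\R^d$. For a nonempty subset $J\subseteq[d]$, let $\Delta_J$ be the convex hull of the $e_j$ for $j\in J$, and put $\Delta_{d-1}=\Delta_{[d]}$. A \emph{mixed subdivision} of $n\Delta_{d-1}$ is a subdivision into Minkowski sums $\Delta_{J_1}+\dots+\Delta_{J_n}$ which meet properly as Minkowski sums; see~\cite{San05}. It is \emph{fine} if the dimension of each cell is the sum of the dimensions of its summands.

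In a fine mixed subdivision there is, for each $i\in[n]$, exactly one cell with $J_i=[d]$. This cell is a translate $v_i+\Delta_{d-1}$, where $v_i=(v_{i,1},\dots,v_{i,d})$ belongs to
\[
T_{n,d}=\bigl\{v\in\Z_{\geq0}^d\st \text{the coordinates of $v$ add up to } n-1\bigr\}.
\]
We call $v_1,\dots,v_n$ the \emph{positions} of the subdivision. By~\cite[Proposition~8.2]{AB07}, they are \emph{spread out}, that is,
\begin{equation}\label{eq:spread}
\sum_{j=1}^d\ \min_{i\in I}v_{i,j}\ \leq\ n-|I|\qquad\text{for each nonempty } I\subseteq[n].
\end{equation}
In words, no subsimplex of size $k$ contains more than $k$ of the unit simplices. The spread out subsets of $T_{n,d}$ with $n$ elements are the bases of a matroid $\T_{n,d}$, that of the lines cut out by $d$ generic complete flags in $\mathbb C^n$~\cite{AB07}.

\subsection{Regular bases}
Let $p=(p_1,\dots,p_n)$ be a configuration of points in $\R^d$. For $x\in\R^d$, let $J_i(x)$ be the set of indices at which the vector $x-p_i$ attains its largest coordinate. The polytopes
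\begin{equation}\label{eq:cells}
\Delta_{J_1(x)}+\dots+\Delta_{J_n(x)},\qquad x\in\R^d,
\end{equation}
form a mixed subdivision of $n\Delta_{d-1}$, dual to the arrangement of tropical hyperplanes with apices $p_1,\dots,p_n$; see~\cite{DS04,San05}. The subdivisions obtained in this way are called \emph{regular}. We say that a basis of $\T_{n,d}$ is \emph{regular} if it is the set of positions of a regular fine mixed subdivision.

\begin{conjAB}[Ardila--Billey {\cite[Section~8]{AB07}}]
Every basis of $\T_{n,d}$ is regular.
\end{conjAB}

We prove the following in Section~\ref{sec:range}.

\begin{introA}
Every basis of $\T_{n,3}$ is regular if and only if $n\leq5$. For each $d\geq3$ and each $n\geq6$, the matroid $\T_{n,d}$ has a basis which is not regular.
\end{introA}

The counterexample for $n=6$ and $d=3$, drawn in Figure~\ref{fig:six}, is
\[
B_1=\bigl\{(0,3,2),\,(0,4,1),\,(2,0,3),\,(1,0,4),\,(3,2,0),\,(4,1,0)\bigr\}.
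\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.75cm,0cm)},y={(0.375cm,0.65cm)}]
\foreach \a/\b in {3/2,4/1,0/3,0/4,2/0,1/0}
  {\fill[black!45] (\a,\b) -- ++(1,0) -- ++(-1,1) -- cycle;}
\foreach \t in {0,...,5}
  {\draw[black!60] (\t,0) -- (\t,{6-\t});
   \draw[black!60] (0,\t) -- ({6-\t},\t);
   \draw[black!60] ({\t+1},0) -- (0,{\t+1});}
\draw[thick] (0,0) -- (6,0) -- (0,6) -- cycle;
\node[left] at (0,0) {$6e_1$};
\node[right] at (6,0) {$6e_2$};
\node[above] at (0,6) {$6e_3$};
\end{tikzpicture}
\caption{The basis $B_1$. The complement of the six shaded triangles can be tiled by lozenges, but no such tiling is regular.}
\label{fig:six}
\end{figure}

\subsection{Failure at the macroscopic scale}
One could still hope that every basis is close to a regular one when $n$ is large. This is not so. For $m\geq1$ and $n=6m$, let $B_m\subset T_{n,3}$ consist of the points
\[
(0,\ a,\ n-1-a)\qquad\text{for } 3m\leq a\leq 5m-1,
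\]
and of their images under cyclic permutations of the coordinates.

\begin{introB}
The set $B_m$ is a basis of $\T_{n,3}$. Let $s$ be an integer with $0\leq s<n/36$. Then, for each enumeration $b_1,\dots,b_n$ of $B_m$ and each enumeration $v_1,\dots,v_n$ of a regular basis, there are more than $s$ indices $i$ with $\|v_i-b_i\|_\infty>s$.
\end{introB}

In particular, counterexamples are numerous.

\begin{introC}
If $n$ is a multiple of $6$, then at least $(n/100)^n$ bases of $\T_{n,3}$ are not regular.
\end{introC}

For comparison, the total number of bases is at most $\binom{n(n+1)/2}{n}\leq(3n)^n$.

\subsection{Bases on the boundary}
A basis of $\T_{n,3}$ is a \emph{boundary basis} if each of its elements has a zero coordinate. In Section~\ref{sec:boundary}, we associate to each boundary basis $B$ an explicit directed graph $G_B$ with $n$ vertices and $3(n-1)$ arcs.

\begin{introD}
For $n\geq2$, a boundary basis $B$ of $\T_{n,3}$ is regular if and only if $G_B$ is strongly connected.
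\end{introD}

\subsection{Related work}

\subsubsection{Positions of simplices}
The statement that every basis is the set of positions of some fine mixed subdivision, regular or not, is known as the spread out simplices conjecture~\cite[Conjecture~7.1]{AB07}. It was proved for $d=3$ by Ardila and Billey, and for $n=3$ by Ardila and Ceballos~\cite{AC13}. Our results do not decide any case of this weaker conjecture. The tilings with a prescribed set of holes are studied by Yao and Yudin~\cite{YY24}.

We work with linear orders rather than with tilings. This point of view is due to Ardila and Ceballos~\cite{AC13}, who introduced acyclic systems of permutations and proved that they determine the positions; see also Santos~\cite{San13}.

\subsubsection{Nonregular subdivisions}
By the Cayley trick, fine mixed subdivisions of $n\Delta_{d-1}$ correspond to triangulations of $\Delta_{n-1}\times\Delta_{d-1}$, and regularity is preserved. Nonregular triangulations were found by De Loera~\cite{DL96} for $\Delta_3\times\Delta_3$ and by Sturmfels~\cite{Stu96} for $\Delta_5\times\Delta_2$. Santos~\cite{San05} showed that almost all triangulations of $\Delta_{n-1}\times\Delta_2$ are nonregular for large $n$. Our obstruction is a cycle of strict inequalities, the usual mechanism behind such examples~\cite{DRS10}. The new point is that the cycle is forced by the positions alone, even when these are known only approximately.

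All triangulations of $\Delta_{n-1}\times\Delta_2$ are known to be regular for $n\leq5$; see~\cite[Section~6.2]{DRS10}. The positive half of Theorem~\ref{thm:range} thus follows from earlier results. We include a short direct proof, which explains the number six.

\subsection{Organization of the paper}
In Section~\ref{sec:orders}, we express positions in terms of point configurations and linear orders. Section~\ref{sec:robust} contains the counterexamples and the proofs of Theorems~\ref{thm:robust} and~\ref{thm:count}. Theorem~\ref{thm:range} is proved in Section~\ref{sec:range}, and Theorem~\ref{thm:boundary} in Section~\ref{sec:boundary}. Section~\ref{sec:complements} revisits the smallest example and raises two questions.

\section{Positions, configurations and acyclic triples}\label{sec:orders}

In this section, we recall how positions are computed. The material is essentially known; we refer to~\cite{AB07,AC13,San13}.

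\subsection{Generic configurations}
We call a configuration $p=(p_1,\dots,p_n)$ in $\R^d$ \emph{generic} if, for all $i\neq k$, the coordinates of $p_i-p_k$ are pairwise distinct. In this case, we let $\tau(i,k)\in[d]$ be the index of the largest coordinate of $p_i-p_k$, and define the \emph{positions} of $p$ by
\begin{equation}\label{eq:positions}
v_i=\sum_{k\neq i}e_{\tau(i,k)}\in T_{n,d},\qquad i\in[n].
\end{equation}

\begin{prop}\label{prop:generic}
A basis of $\T_{n,d}$ is regular if and only if it is the set of positions of a generic configuration.
\end{prop}

\begin{proof}
Assume the subdivision~\eqref{eq:cells} is fine. Suppose two coordinates of $p_i-p_k$, with indices $j$ and $l$, were equal for some $i\neq k$. Take $x$ agreeing with $p_i$ in these two coordinates and very negative in the others. Then $J_i(x)=J_k(x)=\{j,l\}$, which is impossible in a fine subdivision. So $p$ is generic. For $x=p_i$, we have $J_i(x)=[d]$ and $J_k(x)=\{\tau(i,k)\}$ for $k\neq i$. The positions of the subdivision are therefore given by~\eqref{eq:positions}.

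Conversely, the subdivision~\eqref{eq:cells} is fine for $p$ outside finitely many hyperplanes, and a small perturbation of a generic configuration does not change $\tau$.
\end{proof}

\subsection{Acyclic triples}
Let now $d=3$. Indices of coordinates are read modulo $3$.

\begin{defi}[Acyclic triple]
An \emph{acyclic triple} on $[n]$ is a triple $(<_1,<_2,<_3)$ of linear orders such that no two elements are ordered in the same way by all three. For $i\neq k$, there is then a unique $j$ such that
\begin{equation}\label{eq:type}
k<_{j-1}i\qquad\text{and}\qquad i<_{j+1}k.
\end{equation}
We denote it by $\tau(i,k)$, and define the \emph{positions} of the triple by~\eqref{eq:positions}.
\end{defi}

Indeed, a nonconstant cyclic sequence of three signs passes exactly once from minus to plus.

Consider the linear forms $f_j(x)=x_{j+1}-x_{j-1}$ on $\R^3$. They satisfy
\begin{equation}\label{eq:sum}
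f_1+f_2+f_3=0.
\end{equation}
A generic configuration $p$ defines three orders, with $k<_ji$ if and only if $f_j(p_k)<f_j(p_i)$. They form an acyclic triple by~\eqref{eq:sum}. The $j$-th coordinate of $x$ is strictly the largest if and only if $f_{j-1}(x)>0$ and $f_{j+1}(x)<0$, so the two definitions of $\tau$ agree.

We call the triples obtained in this way \emph{realizable}. Since~\eqref{eq:sum} is the only linear relation among the $f_j$, a triple is realizable if and only if there are functions
\begin{equation}\label{eq:realizable}
a_1,a_2,a_3\colon[n]\to\R,\quad\text{with $a_j$ strictly increasing for $<_j$ and } a_1+a_2+a_3=0.
\end{equation}

\begin{prop}[\cite{AB07,AC13}]\label{prop:exists}
Each basis of $\T_{n,3}$ is the set of positions of an acyclic triple.
\end{prop}

\begin{proof}
By~\cite[Section~6]{AB07}, the basis is the set of positions of a fine mixed subdivision of $n\Delta_2$. Consider the corresponding triangulation of $\Delta_{n-1}\times\Delta_2$, with vertex set $[n]\times[3]$. The cell $\sum\Delta_{J_i}$ corresponds to the simplex with vertices $(i,j)$ for $j\in J_i$.

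Declare $k<_ji$ if the square $\{i,k\}\times\{j-1,j+1\}$ is triangulated by the diagonal joining $(k,j+1)$ to $(i,j-1)$. This is a linear order, by the description of the triangulations of the prism $\Delta_{n-1}\times\Delta_1$ in terms of permutations~\cite[Section~6.2]{DRS10}. In the cell with $J_i=[3]$, each other summand is a point. If $J_k=\{j\}$, then $(k,j)$ is joined to both $(i,j+1)$ and $(i,j-1)$, which is~\eqref{eq:type}. So the triple is acyclic and has the same positions as the subdivision.
\end{proof}

\subsection{Ranks}
Given an acyclic triple, let $\rho_j(i)\in\{0,\dots,n-1\}$ be the number of $k$ with $k<_ji$. The following lemma lets us read the orders from the positions.

\begin{lemma}\label{lem:key}
For each acyclic triple, each $j$, and all distinct $i,k\in[n]$, the following statements hold:
\begin{enumerate}
\item\label{key1} $v_{i,j+1}\leq\rho_j(i)\leq n-1-v_{i,j-1}$. In particular, $\rho_j(i)=v_{i,j+1}$ if $v_{i,j}=0$.
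\item\label{key2} If $\tau(i,k)\neq j$ and $\tau(k,i)\neq j$, then $<_{j-1}$ and $<_{j+1}$ agree on $\{i,k\}$, and $<_j$ is opposite to them.
\item\label{key3} If $k<_ji$, then $\tau(i,k)=j+1$ or $\tau(k,i)=j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:type}, $\tau(i,k)=j+1$ implies $k<_ji$, and $\tau(i,k)=j-1$ implies $i<_jk$. This gives~\ref{key1}. If $<_{j-1}$ and $<_{j+1}$ disagree on $\{i,k\}$, then one of $\tau(i,k)$ and $\tau(k,i)$ is $j$. Together with acyclicity, this gives~\ref{key2}. Finally, assume $k<_ji$. By acyclicity, $i<_{j-1}k$ or $i<_{j+1}k$. In the first case $\tau(i,k)=j+1$, and in the second $\tau(k,i)=j-1$.
\end{proof}

\section{Bases which are far from regular}\label{sec:robust}

In this section, $d=3$ and $n=6m$. We fix an integer $s$ with $0\leq s<n/36$, that is, with $0\leq 6s<m$. Here is the main theorem of the section.

\begin{thm}\label{thm:robust}
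The set $B_m$ is a basis of $\T_{n,3}$. For each enumeration $b_1,\dots,b_n$ of $B_m$ and each enumeration $v_1,\dots,v_n$ of a regular basis, there are more than $s$ indices $i$ with $\|v_i-b_i\|_\infty>s$.
\end{thm}

The case $s=0$ says that $B_m$ is not regular. We will also deduce the following.

\begin{thm}\label{thm:count}
If $n$ is a multiple of $6$, then at least $(n/100)^n$ bases of $\T_{n,3}$ are not regular.
\end{thm}

\subsection{A family of bases}
For each $j\in[3]$ and each $t=0,\dots,2m-1$, choose an integer $h_{j,t}$ with
\[
0\leq h_{j,t}\leq\min(t,s).
\]
Let $B_m(h)$ be the collection of the $n$ points
\[
b_{j,t}=h_{j,t}\,e_j+(3m+t)\,e_{j+1}+(3m-1-t-h_{j,t})\,e_{j-1}\in T_{n,3}.
\]
We say that $b_{j,t}$ belongs to the $j$-th \emph{group}. Note that $B_m(0)=B_m$.

\begin{prop}\label{prop:basis}
Each $B_m(h)$ is a basis of $\T_{n,3}$.
\end{prop}

\begin{proof}
Consider a nonempty subcollection $I$, with $y_j$ points in the $j$-th group. Denote by $\sigma$ the left-hand side of~\eqref{eq:spread}.

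Assume $I$ meets only the $j$-th group, and let $t$ and $t'$ be the smallest and the largest parameters that occur. Bounding the minimum of the coordinate $j+1$ by its value at $b_{j,t}$, and the other two minima by their values at $b_{j,t'}$, we get $\sigma\leq n-1-(t'-t)\leq n-|I|$.

Assume $I$ meets exactly two groups, which by cyclic symmetry we take to be the first and the third. The minima of the first and third coordinates are at most $s$. Also, $I$ contains a point $b_{3,t}$ with $t\geq y_3-1$, whose second coordinate is at most $3m-y_3$. Since $y_1\leq2m$,
\[
\sigma\leq 2s+3m-y_3\leq 4m-y_3\leq n-|I|.
\]

Assume $I$ meets all three groups. For each $j$, it contains a point $b_{j,t}$ with $t\leq2m-y_j$, whose $j$-th coordinate is at most $t$. Thus $\sigma\leq\sum_j(2m-y_j)=n-|I|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}
The first statement is a case of Proposition~\ref{prop:basis}. For the second, Proposition~\ref{prop:generic} gives a generic configuration $p$ with positions $v_1,\dots,v_n$. We use the acyclic triple associated to $p$.

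Call an index $i$ \emph{good} if $\|v_i-b_i\|_\infty\leq s$. Suppose, by contradiction, that at most $s$ indices are not good. Let $A_j$ be the set of good indices $i$ such that $b_i$ belongs to the $j$-th group. Then $0<|A_j|\leq2m$. Define
\[
W_j=\max_{i\in A_j}f_j(p_i)-\min_{i\in A_j}f_j(p_i).
\]
We will show that
\begin{equation}\label{eq:width}
W_3>W_1.
\end{equation}
The hypotheses are invariant under cyclic permutations of the coordinates, so we will also have $W_1>W_2$ and $W_2>W_3$, a contradiction.

We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If $P\subseteq A_j$ and $Q\subseteq A_l$ are disjoint sets with more than $2s$ elements each, then there are $i\in P$ and $k\in Q$ with $\tau(i,k)\neq j$ and $\tau(k,i)\neq l$.
\end{itemize}
Indeed, $v_{i,j}\leq s$ for $i\in A_j$, and $v_{k,l}\leq s$ for $k\in A_l$. By~\eqref{eq:positions}, at most $s|P|+s|Q|$ pairs are excluded, and this number is less than $|P||Q|$.

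\smallskip
For $i\in A_1$, we have $b_i=(0,a,n-1-a)$ with $3m\leq a\leq5m-1$. Lemma~\ref{lem:key}\ref{key1} yields
\[
3m-s\leq\rho_1(i)\leq5m-1+s.
\]
Let $L$ be the set of the $3m-s$ smallest indices for $<_1$, and $U$ the set of the $m-s$ largest. Then, for the order $<_1$,
\begin{equation}\label{eq:between}
\text{each element of $A_1$ lies strictly above $L$ and strictly below $U$.}
\end{equation}
In particular, the good indices in $L\cup U$ belong to $A_2\cup A_3$. Since $|A_2|\leq 2m$, we get
\[
|L\cap A_3|\geq(3m-s)-s-2m=m-2s>2s.
\]

We claim that $|U\cap A_2|\leq2s$. Otherwise, $(*)$ would give $i\in U\cap A_2$ and $k\in L\cap A_3$ with $\tau(i,k)\neq2$ and $\tau(k,i)\neq3$. As $k<_1i$, this contradicts Lemma~\ref{lem:key}\ref{key3}. It follows that
\[
|U\cap A_3|\geq(m-s)-s-2s=m-4s>2s.
\]

Applying $(*)$ again, we find $i\in U\cap A_3$ and $k\in L\cap A_3$ with $\tau(i,k)\neq3$ and $\tau(k,i)\neq3$. Put $x=p_i-p_k$. By~\eqref{eq:between}, we have $f_1(x)>W_1$. By Lemma~\ref{lem:key}\ref{key2}, the orders $<_1$ and $<_2$ agree on $\{i,k\}$, whence $f_2(x)>0$. Since $i,k\in A_3$, we conclude from~\eqref{eq:sum} that
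\[
W_3\geq-f_3(x)=f_1(x)+f_2(x)>W_1.
\]
This proves~\eqref{eq:width}, and the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:count}}
Take $s=\lceil m/6\rceil-1$. Each point of $B_m(h)$ is within distance $s$ of the corresponding point of $B_m$ in the supremum norm. By Theorem~\ref{thm:robust}, none of the bases $B_m(h)$ is regular.

These bases are pairwise distinct: the only coordinate of $b_{j,t}$ which is at least $3m$ has index $j+1$ and value $3m+t$, so the point determines $j$, $t$ and $h_{j,t}$. Since $s+1\geq m/6$, we have $\min(u,s+1)\geq u/12$ for $1\leq u\leq2m$. The number of choices of $h$ is thus
\[
\Bigl(\prod_{u=1}^{2m}\min(u,s+1)\Bigr)^3\geq\Bigl(\frac{(2m)!}{12^{2m}}\Bigr)^3\geq\Bigl(\frac{2m}{12\,\mathrm e}\Bigr)^{6m}=\Bigl(\frac{n}{36\,\mathrm e}\Bigr)^n,
\]
and $36\,\mathrm e<100$. \qed

\section{The range in which the conjecture fails}\label{sec:range}

In this section, we prove the following theorem.

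\begin{thm}\label{thm:range}
Every basis of $\T_{n,3}$ is regular if and only if $n\leq5$. For each $d\geq3$ and each $n\geq6$, the matroid $\T_{n,d}$ has a basis which is not regular.
\end{thm}

\subsection{Small triples}

\begin{prop}\label{prop:small}
Each acyclic triple on at most five elements is realizable.
\end{prop}

\begin{proof}
Consider an acyclic triple on $[n]$ which is not realizable. Let $C_j\subseteq\R^n$ be the open convex cone of functions which are strictly increasing for $<_j$. By~\eqref{eq:realizable}, the open convex set $C_1+C_2+C_3$ does not contain $0$. So there is a nonzero $w\in\R^n$ whose scalar product with each element of this set is nonnegative. Since the $C_j$ are cones, the same holds on the closure of each $C_j$. This closure contains the constants and the characteristic functions of the upper sets for $<_j$. Hence $\sum_iw_i=0$, and the sum of the $w_i$ over each upper set for each of the orders is nonnegative.

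Let $S$ be the support of $w$. We infer that, in each of the three orders, $w$ is positive at the largest element of $S$ and negative at the smallest. If an element of $S$ were the largest for two of the orders, it would be the smallest for the third by acyclicity, which is impossible. So $w$ has at least three positive coordinates. In the same way, it has at least three negative coordinates, and $n\geq6$.
\end{proof}

\subsection{Increasing the size and the dimension}

\begin{prop}\label{prop:increase}
Let $B$ be a basis of $\T_{n,d}$ which is not regular. Then
\[
B'=\bigl\{(v,0)\st v\in B\bigr\}\qquad\text{and}\qquad B''=\bigl\{v+e_1\st v\in B\bigr\}\cup\{ne_2\}
\]
are bases of $\T_{n,d+1}$ and $\T_{n+1,d}$, respectively, and they are not regular.
\end{prop}

\begin{proof}
It is clear that $B'$ is spread out. If a generic configuration in $\R^{d+1}$ had positions $B'$, then $\tau$ would never take the value $d+1$. Forgetting the last coordinate would give a generic configuration with positions $B$, contrary to Proposition~\ref{prop:generic}.

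Consider now $B''$. For a subset not containing $ne_2$, both sides of~\eqref{eq:spread} increase by one with respect to $B$. Adding $ne_2$ to such a subset decreases the right-hand side by one, and the left-hand side by at least one, since the minimum of the first coordinate drops to zero. The inequality also holds for $\{ne_2\}$. So $B''$ is spread out.

Suppose a generic configuration $p_1,\dots,p_{n+1}$ has positions $B''$, with $v_{n+1}=ne_2$. Write $k\prec i$ if $\tau(i,k)=1$. The vectors whose first coordinate is strictly the largest form a set closed under addition, so $\prec$ is a strict partial order. The number of elements below $i$ is $v_{i,1}$. Thus $n+1$ is the unique minimal element, whence $\tau(i,n+1)=1$ for all $i\leq n$. But then $p_1,\dots,p_n$ has positions $B$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}
For $n\leq5$, each basis of $\T_{n,3}$ is regular by Propositions~\ref{prop:exists},~\ref{prop:small} and~\ref{prop:generic}. The basis $B_1$ of $\T_{6,3}$ is not regular, by Theorem~\ref{thm:robust} with $m=1$ and $s=0$. The remaining cases follow from Proposition~\ref{prop:increase}. \qed

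\section{Characterization of regular boundary bases}\label{sec:boundary}

In this section, $n\geq2$ and $B$ is a boundary basis of $\T_{n,3}$. We show that $B$ comes from a unique acyclic triple, and that realizing this triple is a problem about circulations.

\subsection{The directed graph $G_B$}\label{sec:digraph}
For each element of $B$, there is a unique $j$ such that its coordinate of index $j$ is zero and its coordinate of index $j+1$ is positive. We say that the element lies on \emph{side $j$}. We enumerate $B$ as $v_1,\dots,v_n$ by listing side $3$, then side $2$, then side $1$, the elements of side $j$ being listed by increasing coordinate of index $j+1$. This is the order in which the triangles appear around the boundary of $n\Delta_2$. We identify $[n]$ with $\Z/n\Z$, and denote by $S_j$ the set of indices of side $j$.

For each $j$, define a bijection $r_j\colon[n]\to\{0,\dots,n-1\}$ as follows. For $i\in S_j$, put $r_j(i)=v_{i,j+1}$. Then assign the unused values in decreasing order, first to the elements of $S_{j-1}$ and then to those of $S_{j+1}$, each side being run through in the order of the enumeration.

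As we go around $\Z/n\Z$, the values of $r_j$ form an increasing sequence followed by a decreasing one. So, for each $t=1,\dots,n-1$, the set
\[
U_{j,t}=\bigl\{i\st r_j(i)\geq t\bigr\}
\]
is a proper nonempty cyclic interval. We write it as $\{\alpha+1,\alpha+2,\dots,\beta\}$, for distinct elements $\alpha=\alpha_{j,t}$ and $\beta=\beta_{j,t}$ of $\Z/n\Z$.

\begin{defi}
The directed graph $G_B$ has vertex set $\Z/n\Z$, and one arc from $\alpha_{j,t}$ to $\beta_{j,t}$ for each $j\in[3]$ and $t\in[n-1]$.
\end{defi}

\begin{thm}\label{thm:boundary}
For $n\geq 2$, a boundary basis $B$ of $\T_{n,3}$ is regular if and only if $G_B$ is strongly connected.
\end{thm}

\subsection{Uniqueness of the triple}

\begin{prop}\label{prop:unique}
There is a unique acyclic triple with positions $v_1,\dots,v_n$. It satisfies $\rho_j=r_j$ for each $j$.
\end{prop}

\begin{proof}
Such a triple exists by Proposition~\ref{prop:exists}. Consider any of them. By Lemma~\ref{lem:key}\ref{key1}, we have $\rho_j=r_j$ on $S_j$. In particular, $<_j$ agrees with the enumeration on $S_j$. By Lemma~\ref{lem:key}\ref{key2}, the other two orders are opposite to the enumeration on $S_j$. As this holds for each $j$, the function $\rho_j$ is decreasing along each of $S_{j-1}$ and $S_{j+1}$.

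Finally, let $i\in S_{j+1}$ and $k\in S_{j-1}$. Then $\tau(i,k)\neq j+1$ and $\tau(k,i)\neq j-1$, so $i<_jk$ by Lemma~\ref{lem:key}\ref{key3}. These properties force $\rho_j=r_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}
By Propositions~\ref{prop:generic} and~\ref{prop:unique}, the basis $B$ is regular if and only if the triple with ranks $r_1,r_2,r_3$ is realizable. Up to a constant, the functions which are strictly increasing for $<_j$ are the combinations with positive coefficients of the characteristic functions $\one_{U_{j,t}}$ for $t\in[n-1]$. By~\eqref{eq:realizable}, $B$ is thus regular if and only if there are real numbers $\lambda_{j,t}>0$ such that the function
\[
\sum_{j=1}^3\sum_{t=1}^{n-1}\lambda_{j,t}\one_{U_{j,t}}
\]
is constant.

For a function $a$ on $\Z/n\Z$, put $\partial a(i)=a(i+1)-a(i)$. The kernel of $\partial$ consists of the constants, and
\[
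\partial\one_{U_{j,t}}=\one_{\{\alpha_{j,t}\}}-\one_{\{\beta_{j,t}\}}.
\]
The condition above therefore says that $\lambda$ is a circulation on $G_B$ which is positive on every arc. A nonnegative circulation is a nonnegative combination of directed cycles, so such a $\lambda$ exists if and only if each arc lies on a directed cycle.

For fixed $j$, the functions $\one_{U_{j,t}}$ form a basis of the space of functions modulo constants. The corresponding $n-1$ arcs hence form a spanning tree of the undirected graph underlying $G_B$, which is thus connected. So each arc lies on a directed cycle if and only if $G_B$ is strongly connected. \qed

\section{Complementary remarks}\label{sec:complements}

\subsection{The smallest counterexample}
For $B_1$, the enumeration of Section~\ref{sec:digraph} and the ranks are as follows:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
v_i&(3,2,0)&(4,1,0)&(2,0,3)&(1,0,4)&(0,3,2)&(0,4,1)\\
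r_1&5&2&1&0&3&4\\
r_2&1&0&3&4&5&2\\
r_3&3&4&5&2&1&0
\end{array}
\]
In each of the three orders, odd and even indices alternate, and the largest element is odd. A configuration with positions $B_1$ would then satisfy
\[
f_j(p_1+p_3+p_5)>f_j(p_2+p_4+p_6)\qquad\text{for } j=1,2,3,
\]
and the sum of these inequalities contradicts~\eqref{eq:sum}. In terms of $G_{B_1}$, no arc goes from an odd vertex to an even one.

\subsection{Bases with interior triangles}
A general basis can be the set of positions of several acyclic triples, and Theorem~\ref{thm:boundary} does not apply to it. Realizability of one triple is the linear program~\eqref{eq:realizable}, so recognizing regular bases of $\T_{n,3}$ is a problem in NP.

\begin{question}
Can regular bases of $\T_{n,3}$ be recognized in polynomial time?
\end{question}

Theorem~\ref{thm:count} shows only that, for $n$ a multiple of $6$, the proportion of nonregular bases is at least $300^{-n}$.

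\begin{question}
How does the proportion of regular bases of $\T_{n,3}$ behave as $n$ tends to infinity?
\end{question}

\end{document}
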